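\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\HH}{{\bf H}}
\newcommand{\F}{\mathbb{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\SF}{\operatorname{sf}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\subsec}[1]{\bigskip{\it #1}\nopagebreak\smallskip\nopagebreak}

\begin{document}

\title{An $\R/\Z$ index theorem for real elliptic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

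\begin{abstract}
We prove an index theorem for the reduced $\eta$ invariants of families of real, complex or quaternionic self-adjoint elliptic operators whose order and fibre dimension have opposite parities. The indices lie in $KO$-, $K$- or $KSp$-theory with $\R/\Z$ coefficients, and Clifford symmetries are allowed. Zhang's mod 2 index theorem is the case of one twisted Dirac operator on a pin$^-$ manifold of dimension $8k+2$. We also show that the reduced $\eta$ invariants of even order operators on a closed connected $(2k+1)$-manifold are all integers if and only if the manifold is orientable, and that their optimal common denominator in this dimension is $2^k$.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $M$ be a closed manifold of dimension $n$, and let $A$ be a self-adjoint elliptic differential operator of order $m>0$ on $M$, with reduced $\eta$ invariant $\oeta(A)=\frac12(\dim\ker A+\eta(A))$ \cite{APS}. Gilkey \cite{G2} showed that under the parity condition
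\begin{align}\label{parity}
m+n\equiv 1\ \ ({\rm mod}\ 2),
\end{align}
$\oeta(A)$ mod $\Z$ is invariant under deformations of $A$. For quaternionic operators the same is true mod $2\Z$. Zhang's mod 2 index theorem \cite[Theorem 4.3]{Z} computes this finer invariant in $KO$-theory when $M$ is a pin$^-$ manifold, $n=8k+2$, and $A$ is a Dirac operator twisted by a real vector bundle.

Here we keep only the hypothesis (\ref{parity}), and we pass to families. To a real, complex or quaternionic family $A$ over a base $S$ we attach an analytic index in
$$KO^0(S;\R/\Z),\qquad K^0(S;\R/\Z),\qquad KSp^0(S;\R/\Z)$$
respectively. It is defined by regularized Chern--Weil forms of the spectral subspaces, and over a point it is $\oeta(A)$ mod $\Z$, or mod $2\Z$ in the quaternionic case. Our main result, Theorem \ref{main}, identifies it with a topological index built from the principal symbol. The theorem also covers Clifford linear operators, and hence pin$^-$ and pin$^+$ families of every fibre dimension (Corollary \ref{pin}). Condition (\ref{parity}) cannot simply be dropped, as the operators $-\sqrt{-1}\,d/d\theta+a$ on the circle show.

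The proof rests on the Atiyah--Singer theorem for families and on the canonical trace. It gives Zhang's Riemann--Roch formula, and with it his theorem, without the heat kernel localization of \cite{BZ} used in \cite{Z}.

Our second result, Theorem \ref{odd}, concerns even order operators on a closed connected manifold of dimension $2k+1$. Savin, Schulze and Sternin \cite{SSS} proved that $2\oeta(A)\in\Z$ if $M$ is orientable, and the linking formula of Savin and Sternin \cite{SS} gives $2^{k+1}\oeta(A)\in\Z$ in general. We remove a factor $2$ from both statements and show that the results are optimal. In particular, non-integral values occur exactly on the non-orientable manifolds.

The closest earlier work, besides \cite{Z}, is \cite{SSS}. There $\oeta(A)$ mod $\Z$ is computed for a single complex operator satisfying (\ref{parity}), as an index mod $N$ corrected by half an ordinary index. Our topological index is modelled on that formula, and the case $\F=\C$, $S={\rm pt}$ of Theorem \ref{main} for differential operators is theirs. Dirac operators on pin$^c$ and pin$^+$ manifolds were studied by Gilkey \cite{G1}, Stolz \cite{St} and Freed--Hopkins \cite{FH}. Freed \cite{F} treats the integral families index for pin fibres, which Corollary \ref{pin} refines. For Dirac operators on spin$^c$ fibres, and on spin fibres of dimension $8k$, there are differential index theorems of Freed--Lott \cite{FL} and Su \cite{Su}. Our analytic index uses the spectral sections of Melrose--Piazza \cite{MP}, and the $\eta$ class below is an absolute version of Scott's relative $\eta$ form \cite{Sc}. We do not compare it with the Bismut--Cheeger $\eta$ form, although Corollary \ref{total} relates it to ordinary $\eta$ invariants of total spaces.

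Section 1 collects preliminaries. Sections 2 and 3 define the two indices, and Section 4 proves that they agree. Section 5 derives Riemann--Roch formulas, and Section 6 treats even order operators.

\section{Preliminaries}

Part a) fixes our model of $K$-theory with coefficients. Part b) recalls the canonical trace and extends it to bundles carrying an automorphism of finite order.

\subsec{a). $K$-theory with coefficients}

Fix $\F\in\{\R,\C,\HH\}$. A $\F$-bundle is a Hermitian complex vector bundle which, for $\F=\R$ or $\HH$, carries an antiunitary map $j$ with $j^2=1$ or $j^2=-1$ respectively. Operators commute with $j$, and endomorphisms depending on a covector satisfy $j\sigma(\xi)=\sigma(-\xi)j$. Ranks, traces and Chern characters are taken over $\C$.

For a real $C^*$-algebra $J$ put $K^i(J)=K_{-i}(J\otimes_\R\F)$. For a manifold $S$, the group $K^i(S)=K^i(C_0(S))$ is $KO$-, $K$- or $KSp$-theory with compact supports. If $T$ is the total space of a real vector bundle, $C_0(T)$ means the complex functions vanishing at infinity with $f(-\xi)=\overline{f(\xi)}$. Thus $K^i(T)$ is Atiyah's Real $K$-theory when $\F=\R$. Let $\alpha$ be the antipodal map of $T$.

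\begin{lemma}[cf. \cite{SSS}]\label{anti}
If $T$ has rank $n$, then $\alpha^*=(-1)^n$ on $K^*(T)\otimes\Q$.
\end{lemma}

\begin{proof}
The Chern character embeds this group in $H_c^*(T;\Q)$. Now use the Thom isomorphism with twisted coefficients.
\end{proof}

We use the following standard facts from real Kasparov theory \cite{Ka}. A self-adjoint Fredholm operator $h$ on a Hilbert $J$-module has a class $[h]\in K^1(J)$, and $[-h]=-[h]$. A path of such operators with invertible ends has a spectral flow $\SF\in K^0(J)$. We normalize it so that the segment from $2P_0-1$ to $2P_1-1$, for projections with compact difference, has spectral flow $[P_1]-[P_0]$.

Let $I_N$ be the algebra of continuous $f:[0,1]\to M_N(\R)$ with $f(0)=0$ and $f(1)\in\R\cdot1$. It is the mapping cone of a homomorphism representing $N\in KK(\R,\R)$. So, up to suspension, it is $KK$-equivalent to the algebra of functions on a Moore space vanishing at the base point. Hence
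$$K^0(J;\Q/\Z)=\varinjlim K^1(J\otimes I_N)$$
is the usual group with $\Q/\Z$ coefficients. It sits in the exact sequence
$$K^0(J)\to K^0(J)\otimes\Q\xrightarrow{\rho}K^0(J;\Q/\Z)\xrightarrow{b}K^1(J)\to K^1(J)\otimes\Q.$$

Write $Nh$ for the direct sum of $N$ copies of $h$. An {\it $N$-trivialization} of $h$ is a path $h_t$, $0\le t\le1$, of self-adjoint Fredholm operators with $h_0$ invertible and $h_1=Nh$. It is a Fredholm operator over $J\otimes I_N$, so it has a class
$$\langle h_t\rangle\in K^0(J;\Q/\Z),\qquad b\langle h_t\rangle=[h].$$
This class is natural, additive and homotopy invariant. It is unchanged when $h_t$ is replaced by the $NN'$-trivialization $N'h_t$. For two $N$-trivializations of $h$, concatenation gives
\begin{align}\label{diff}
\langle h_t\rangle-\langle h'_t\rangle=\rho\left(\tfrac1N\SF(h_0\to Nh\to h_0')\right).
\end{align}
We write $\langle h_0\to Nh\rangle$ when the path is a straight segment.

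Finally, $K^0(S;\R/\Z)$ is the pushout of $K^0(S;\Q/\Z)$ and $K^0(S)\otimes\R$ over $K^0(S)\otimes\Q$. It contains $K^0(S;\Q/\Z)$, and we extend $\rho$ to $K^0(S)\otimes\R$. The Chern character identifies $K^0(S)\otimes\R$ with $H_c^{2*}(S;\R)$ for $\F=\C$, and with $H_c^{4*}(S;\R)$ otherwise. Thus $K^0({\rm pt};\R/\Z)$ is $\R/\Z$ for $\F=\R,\C$, and $\R/2\Z$ for $\F=\HH$.

\subsec{b). Parity and the canonical trace}

Let $M$ be closed of dimension $n\geq1$, and put
$$s=(-1)^{n+1}.$$
All pseudodifferential operators are classical and of integer order, and $\equiv$ denotes equality modulo smoothing operators. If $B$ has local symbol $\sum b_l$, with $b_l$ homogeneous of degree $l$, let $\alpha(B)$ have symbol $\sum(-1)^lb_l(x,-\xi)$. Modulo smoothing operators, $\alpha$ is a well defined multiplicative involution. It commutes with adjoints and with $j$, and it fixes differential operators.

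From now on each bundle $E$ carries a unitary automorphism $\ve$, commuting with $j$, with $\ve^4=1$. An operator $B:(E,\ve)\to(E',\ve')$ has {\it parity} $\pm1$ if
$$\ve'^{-1}\alpha(B)\,\ve\equiv\pm B.$$
Parities multiply under composition.

Suppose first that $\ve=1$. By Kontsevich--Vishik \cite{KV} and Grubb \cite{Gr}, the finite part integral of the trace of the local symbol defines a linear functional $\TR$ on operators of parity $s$, with the following properties.
\begin{itemize}
\item[i)] $\TR$ is the usual trace on smoothing operators, and it vanishes on differential operators.
\item[ii)] $\TR(BC)=\TR(CB)$ if the product of the parities of $B$ and $C$ is $s$.
\item[iii)] If $A$ is as in (\ref{parity}), then ${\rm sign}(A)$ has parity $(-1)^m=s$, and $\TR({\rm sign}(A))=\eta(A)$.
\end{itemize}

For general $\ve$, split the bundles into the complex eigenbundles of $\ve$. If $B$ has parity $p$, its block from the eigenvalue $\lambda$ to the eigenvalue $\mu$ satisfies $\alpha(B_{\mu\lambda})\equiv p\mu\lambda^{-1}B_{\mu\lambda}$. So this block is smoothing unless $\mu=\pm\lambda$. For $p=s$ set $\TR(B)=\sum_\lambda\TR(B_{\lambda\lambda})$. Properties i) and ii) follow block by block. This trace is given by the same finite part integral in any local trivialization in which $\ve$ is constant.

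\section{The analytic index}

We introduce the class of families in a), attach a cohomology class to involutions in b), and define the analytic index in c).

\subsec{a). Admissible families}

Let $\pi:X\to S$ be a smooth fibre bundle with closed Riemannian fibres of dimension $n\ge1$. The base need not be compact, and {\it at infinity} means outside a compact subset of $S$. Let $(E,\ve)$ be a $\F$-bundle over $X$, and let $\mathcal E\to S$ be the bundle of its smooth sections along the fibres.

\begin{defn}
A smooth family $F$ of self-adjoint operators of order zero on $\mathcal E$ is {\it admissible} if it has parity $s$, if $F^2\equiv1$, and if it is a bundle endomorphism at infinity.
\end{defn}

Fix a smooth odd function $\chi$ on $\R$ which equals the sign function outside $[-1,1]$.

\begin{exam}\label{ex1}
Let $S$ be compact, and let $A$ be a family of self-adjoint elliptic differential operators satisfying (\ref{parity}). Then $F=\chi(A)$ is admissible, with $\ve=1$.
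\end{exam}

\begin{exam}\label{ex2}
Let $S$ be compact. Let $A$ be a family of self-adjoint elliptic differential operators of order $m>0$, anticommuting with mutually anticommuting self-adjoint bundle involutions $e_1,\dots,e_q$. Assume that
\begin{align}\label{clpar}
n+m(q+1)\equiv1\ \ ({\rm mod}\ 2).
\end{align}
Let $\psi:[0,\infty)\to[0,\frac\pi2]$ be smooth and nondecreasing, with $\psi(u)=u$ near $0$ and $\psi(u)=\frac\pi2$ for large $u$. Over $S\times\R^q$ put
$$F=\cos\psi(|t|)\,\chi(A)+\frac{\sin\psi(|t|)}{|t|}\sum t_le_l.$$
For $m$ even take $\ve=1$. Then $F$ has parity $1=s$. For $m$ odd take $\ve=e_1\cdots e_q$. Then $\chi(A)$ and the $e_l$ all have parity $(-1)^{q+1}=s$. In both cases $F$ is admissible.
\end{exam}

\subsec{b). The $\eta$ class of an involution}

A horizontal distribution on $X$ and a connection on $E$ preserving $\ve$ define a connection $\nabla$ on $\mathcal E$. Locally $\nabla=d+\omega$, where $\omega$ takes values in differential operators commuting with $\ve$. Call a connection $\nabla'$ {\it even} if $\nabla'-\nabla$ takes values in operators of parity $1$ which are differential operators at infinity. The curvature of an even connection has parity $1$. By the local formula for $\TR$ and by ii),
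\begin{align}\label{dTR}
d\,\TR(B)=\TR[\nabla',B]
\end{align}
for every form $B$ with values in operators of parity $s$.

Let $\Phi$ be an admissible family with $\Phi^2=1$. Choose an even connection $\nabla'$ commuting with $\Phi$, for instance $\nabla+\frac12\Phi[\nabla,\Phi]$. Set
\begin{align}\label{etaclass}
\eta(\Phi)=\left[\TR\left(\Phi\exp\left(\tfrac{\sqrt{-1}}{2\pi}\nabla'^2\right)\right)\right].
\end{align}
The form is closed by (\ref{dTR}) and has compact support by i). The usual transgression formula shows that its class in $H^*_c(S)$ does not depend on $\nabla'$. Taking $\nabla$ unitary and compatible with $j$, we see that $\eta(\Phi)\in K^0(S)\otimes\R$. By i), $\eta(\Phi)=0$ if $\Phi$ is a bundle endomorphism.

The next lemma is a families version of the index formula in subspaces of Savin and Sternin (see \cite{SSS}).

\begin{lemma}\label{key}
Let $\Phi,\Phi'$ be admissible involutions on $\mathcal E,\mathcal E'$. Let $U:\mathcal E\to\mathcal E'$ be an elliptic family of order zero and parity $1$, which is a bundle isomorphism at infinity and satisfies $U\Phi\equiv\Phi'U$. Let $\ind_\pm U\in K^0(S)$ be the index of its compression to the $\pm1$ eigenspaces. Then
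$$\eta(\Phi)-\eta(\Phi')=\ch(\ind_+U-\ind_-U).$$
\end{lemma}

\begin{proof}
Replacing $U$ by $\frac12(U+\Phi'U\Phi)$, we may assume that $U\Phi=\Phi'U$. Choose trivial finite rank bundles $\mathcal V_\pm$ over $S$, and compactly supported smooth maps $\kappa:\mathcal V_\pm\to\ker(\Phi'\mp1)$, such that $U+\kappa:\mathcal E\oplus\mathcal V\to\mathcal E'$ is onto, where $\mathcal V=\mathcal V_+\oplus\mathcal V_-$. The kernel $\mathcal N=\mathcal N_+\oplus\mathcal N_-$ equals $\mathcal V$ at infinity, and $\ind_\pm U=[\mathcal N_\pm]-[\mathcal V_\pm]$.

Together with the orthogonal projection onto $\mathcal N$, the map $U+\kappa$ gives an isomorphism $\widetilde U:\mathcal E\oplus\mathcal V\to\mathcal E'\oplus\mathcal N$. It intertwines the involutions, extended by $\pm1$ on $\mathcal V_\pm$ and $\mathcal N_\pm$. Extend $\TR$ to these sums, counting the finite rank blocks as smoothing, and use connections on $\mathcal V$ and $\mathcal N$ that are trivial at infinity. Since $\widetilde U$ and its inverse have parity $1$, conjugation by $\widetilde U$ preserves $\TR$ and takes even connections to even connections. The class (\ref{etaclass}) is independent of the connection, so
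$$\eta(\Phi)+\ch([\mathcal V_+]-[\mathcal V_-])=\eta(\Phi')+\ch([\mathcal N_+]-[\mathcal N_-]),$$
where the finite rank terms are compared through their identification at infinity.
\end{proof}

\subsec{c). Definition of the analytic index}

An {\it $N$-perturbation} of an admissible family $F$ is an admissible involution $\Phi$ with $\Phi\equiv NF$. We shall see in Section 4 that one always exists after adding to $F$ a constant admissible bundle involution.

\begin{defn}
The {\it analytic index} of $F$ is
\begin{align}\label{inda}
\ind^a(F)=\langle\Phi\to NF\rangle+\rho\left(\frac{\eta(\Phi)}{2N}\right)\in K^0(S;\R/\Z).
\end{align}
In Examples \ref{ex1} and \ref{ex2} we also denote it by $\ind^a(A)$.
\end{defn}

\begin{prop}\label{point}
The class $\ind^a(F)$ is independent of the choices, and $b(\ind^a(F))=[F]$. In Example \ref{ex1} with $S={\rm pt}$, it is $\oeta(A)$ mod $\Z$ for $\F=\R,\C$, and $\oeta(A)$ mod $2\Z$ for $\F=\HH$.
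\end{prop}

\begin{proof}
Neither term of (\ref{inda}) changes when we take multiples or add an admissible bundle involution. So it suffices to compare two $N$-perturbations $\Phi=2P-1$ and $\Phi'=2P'-1$. By (\ref{diff}), the first terms differ by $\rho(([P']-[P])/N)$. Lemma \ref{key} with $U=1$ gives $\eta(\Phi)-\eta(\Phi')=2\ch([P]-[P'])$. The two differences cancel.

The formula for $b$ is immediate. Over a point, take $N=1$ and let $P$ be the non-negative spectral projection of $A$. The first term of (\ref{inda}) vanishes because $I_1$ is contractible, and $\eta(\Phi)=\eta(A)+\dim\ker A$ by iii).
\end{proof}

\section{The topological index}

In a) we show that the class of a symbol with parity is torsion. In b) we lift it canonically to $\Q/\Z$ coefficients and define the topological index. Part c) contains a product formula.

\subsec{a). Symbols}

In this section $X$ is any manifold, $T\to X$ is a real vector bundle of rank $n$, and $s=(-1)^{n+1}$. Let $(E,\ve)$ be a $\F$-bundle over $X$. For an endomorphism $\sigma$ of its pull-back to $T$, put
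$$\sigma^\vee(\xi)=s\,\ve^{-1}\sigma(-\xi)\,\ve.$$

\begin{defn}
A {\it symbol} on $T$ is a continuous self-adjoint endomorphism $\sigma$ which is invertible outside a compact set and satisfies $\sigma^\vee=\sigma$. It is {\it trivial} if it is invertible everywhere.
\end{defn}

Replacing $\sigma$ by $\sigma(\sigma^2+f)^{-1/2}$, with a suitable compactly supported $f\geq0$, we regard it as a Fredholm operator over $C_0(T)$. By Lemma \ref{anti}, the operation $\vee$ acts on rational classes and on rational spectral flows by
\begin{align}\label{minus}
s\,\alpha^*=-1.
\end{align}
Hence $[\sigma]\in K^1(T)$ is torsion.

Trivializations of a symbol will be paths of self-adjoint endomorphisms, invertible outside a fixed compact set. They need not be invariant under $\vee$. Let $\tau_r={\rm diag}(1_r,-1_r)$, with $\ve=1$ if $s=1$, and with $\ve$ exchanging the two summands if $s=-1$. This is a trivial symbol.

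\begin{lemma}\label{triv}
For some $N$ and $r$, the symbol $N(\sigma\oplus\tau_r)$ agrees outside a compact set with an invertible self-adjoint endomorphism. In particular $\sigma\oplus\tau_r$ has an $N$-trivialization.
\end{lemma}

\begin{proof}
We may assume that $\sigma^2=1$ outside a compact set. Then $p=\frac12(1+\sigma)$ is a projection over $C_b(T)/C_0(T)$ with boundary class $\pm[\sigma]$. Choose $N$ with $N[\sigma]=0$. Then $N[p]$ lifts to $K^0(C_b(T))$. So, for some $l$, the projection $Np\oplus1_l$ is equivalent to the image of a projection over $C_b(T)$. After adding a large zero block, the equivalence is implemented by a unitary in the identity component, and such a unitary lifts. Thus $Np\oplus1_{Nr}\oplus0_{Nr}$ lifts to a projection for large $r$. A cut-off makes the lift agree with it outside a compact set.
\end{proof}

\subsec{b). Definition of the topological index}

Let $\sigma_t$ be an $N$-trivialization of $\sigma$, after adding a trivial symbol if necessary. Then $\sigma_t^\vee$ is another one. Define
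\begin{align}
d(\sigma_t)&=\SF(\sigma_0^\vee\to N\sigma\to\sigma_0)\in K^0(T),\notag\\
\sigma^\flat&=\langle\sigma_t\rangle+\rho\left(\frac{d(\sigma_t)}{2N}\right)\in K^0(T;\Q/\Z).\label{flat}
\end{align}

\begin{prop}\label{welldef}
The class $\sigma^\flat$ is independent of the choices. It is additive, invariant under homotopies of symbols, zero on trivial symbols, and odd in $\sigma$. If $X_0\subset X$ is open and $\sigma$ is invertible outside a compact subset of $T|_{X_0}$, then $\sigma^\flat$ is the extension by zero of $(\sigma|_{X_0})^\flat$.
\end{prop}

\begin{proof}
Multiples and trivial summands do not change (\ref{flat}). Let $\sigma_t,\sigma_t'$ be two $N$-trivializations, and put $y=\SF(\sigma_0\to N\sigma\to\sigma_0')$. By (\ref{diff}), $\langle\sigma_t\rangle-\langle\sigma_t'\rangle=\rho(y/N)$. By (\ref{minus}), $d(\sigma_t)-d(\sigma_t')=(s\alpha^*-1)y=-2y$ rationally. This proves independence.

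Appending a homotopy of symbols to a trivialization changes neither term of (\ref{flat}), since in $d$ the new piece is run through once in each direction. For the last assertion, apply Lemma \ref{triv} over $X_0$. The resulting trivialization is constant outside a compact subset of $T|_{X_0}$, so it extends over $X$. The other assertions are clear.
\end{proof}

Now let $T$ be the vertical cotangent bundle of $\pi:X\to S$. Let $\pi_!$ be the topological index map of Atiyah and Singer \cite{AS}, from the $K$-theory of $T$ to that of $S$. It is composed of a Thom map, an open inclusion and Bott periodicity. So it is a Kasparov product, and it is defined with any coefficients.

\begin{defn}
The {\it topological index} of a symbol $\sigma$ on $T$ is
$$\ind^t(\sigma)=\pi_!\sigma^\flat\in K^0(S;\Q/\Z).$$
\end{defn}

Let $\overline T$ be the closed unit ball bundle, with boundary $\Sigma$, and identify $T$ with its interior. If $F$ is admissible, extend its principal symbol from $\Sigma$ to a smooth self-adjoint $\vee$-invariant endomorphism over $\overline T$ which equals $F$ at infinity. This gives a symbol $\sigma(F)$, unique up to linear homotopy. In Example \ref{ex1} one may equally use the principal symbol $\sigma(A)$.

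\subsec{c). Products}

Let $X'\to X$ be a smooth map, let $T''\to X'$ be a real vector bundle of rank $r$, and let $T'=T\oplus T''$ over $X'$. Let $\Lambda$ be a real bundle over $X'$ with grading $\Gamma$. Let $\lambda$ be an odd self-adjoint endomorphism of its pull-back to $T''$, invertible outside a set which is proper over $X$. Multiplication by its class $[\lambda]$ maps the $K$-theory of $T$ to that of $T'$. Suppose there is an orthogonal automorphism $\ve_\Lambda$ with
\begin{align}\label{eL}
\ve_\Lambda^2=\pm1,\qquad\ve_\Lambda^{-1}\lambda(-\zeta)\ve_\Lambda=\lambda(\zeta),\qquad\ve_\Lambda\Gamma=(-1)^r\Gamma\ve_\Lambda.
\end{align}
Give $E\otimes\Lambda$ the automorphism $\ve\otimes\ve_\Lambda\Gamma^a$, where $a\in\{0,1\}$ and $(-1)^a=(-1)^rs$. Put $\sigma\#\lambda=\sigma\otimes\Gamma+1\otimes\lambda$.

\begin{prop}\label{product}
If $\sigma$ is a symbol on $T$, then $\sigma\#\lambda$ is a symbol on $T'$, and $(\sigma\#\lambda)^\flat=\sigma^\flat\cdot[\lambda]$.
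\end{prop}

\begin{proof}
For any self-adjoint $h$ one has $(h\#\lambda)^2=h^2+\lambda^2$ and, by (\ref{eL}), $(h\#\lambda)^\vee=h^\vee\#\lambda$. So $\#\lambda$ preserves symbols, trivial symbols and trivializations, and it commutes with $\vee$. Since $h\#\lambda$ represents the product with $[\lambda]$, both terms of (\ref{flat}) are multiplied by $[\lambda]$.
\end{proof}

\section{The index theorem}

In a) we put the Atiyah--Singer theorem in a form that allows coefficients. In b) we quantize a trivialization of the symbol. The main theorem follows in c).

\subsec{a). The families index with coefficients}

We use the theorem of \cite{AS}: the index in $K^0$ of a complex or real elliptic family is the image of its symbol class under $\pi_!$.

Let $\mathcal K$ be the algebra of sections, vanishing at infinity in $S$, of the compact operators on the real $L^2$ spaces of the fibres. Thus $K^*(\mathcal K)=K^*(S)$. Consider pairs $(f,B)$ with compact support in $S$, where $f$ is a function on $\overline T$ and $B$ is a real scalar family of order zero with principal symbol $f|_\Sigma$. Let $\mathcal A$ be their $C^*$-completion. It contains the ideal $J=C_0(T)\oplus\mathcal K$. Multiplication operators define $\mu:C_0(X)\to\mathcal A$, $f\mapsto(f,f)$.

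\begin{lemma}\label{coef}
Let $(z,y)\in K^0(J;\Q/\Z)$. If its image in $K^0(\mathcal A;\Q/\Z)$ lies in the range of $\mu_*$, then $y=\pi_!z$.
\end{lemma}

\begin{proof}
The composite of $\mu$ with $\mathcal A\to\mathcal A/\mathcal K=C_0(\overline T)$ is a homotopy equivalence. So the inclusion of $\mathcal K$ and $\mu$ together give a $KK$-equivalence from $\mathcal K\oplus C_0(X)$ to $\mathcal A$. Let $a\in KK(C_0(T),\mathcal K)$ be minus the $\mathcal K$-component of the inclusion $C_0(T)\to\mathcal A$. After tensoring with any separable nuclear algebra $C$, the hypothesis on $(z,y)$ is equivalent to $y=a(z)$.

First take $\F=\R$ or $\C$, degree zero, and $C=C_0(Y)$, where $Y$ is a finite complex minus a base point. Then $z$ is the symbol class of an elliptic family $B$ over $S\times Y$ which is a bundle isomorphism at infinity. The pair formed by the symbol and $B$ is Fredholm over $J\otimes C$, with index $(z,\ind B)$. Over $\mathcal A\otimes C$ it is a compact perturbation of a bundle map. Hence $a(z)=\ind B=\pi_!z$.

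Both $a$ and $\pi_!$ are Kasparov products, so they commute with $KK$-equivalences of $C$. Up to such equivalences, the factors $\HH$ and $I_N$ and the shifts of degree all amount to tensoring with algebras $C_0(Y)$. The lemma follows.
\end{proof}

\subsec{b). Quantization of a trivialization}

Let $F$ be admissible, and put $\sigma=\sigma(F)$. Add $\tau_r$ to $F$ as in Lemma \ref{triv}. After smoothing and normalizing, we obtain a smooth self-adjoint involution $\widetilde\sigma$ over $\overline T$ which equals $N\sigma$ on $\Sigma$ and at infinity. Let $d\in K^0(T)$ be the class $d(\sigma_t)$ of the segment $\widetilde\sigma\to N\sigma$.

\begin{prop}\label{quant}
There is an $N$-perturbation $\Phi$ of $F$ such that
\begin{align}
\langle\Phi\to NF\rangle&=\pi_!\langle\widetilde\sigma\to N\sigma\rangle,\label{q1}\\
\eta(\Phi)&=\ch(\pi_!d).\label{q2}
\end{align}
\end{prop}

\begin{proof}
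{\it Construction of $\Phi$.} Let $\tau$ be the restriction of $\widetilde\sigma$ to the zero section. Subdivide the path of involutions $\widetilde\sigma(u\xi)$, $0\le u\le1$. This gives $\widetilde\sigma=v^*\tau v$, where $v$ is a finite product of exponentials of smooth skew-adjoint endomorphisms over $\overline T$ vanishing at infinity. Quantize their restrictions to $\Sigma$ to skew-adjoint families vanishing at infinity, and exponentiate. We get a unitary family $V_1$ with principal symbol $v|_\Sigma$.

The involution $\Phi_1=V_1^*\tau V_1$ has the same principal symbol as $NF$. So $w=\frac12(1+(NF)\Phi_1)$ is $1$ plus an operator of order $-1$, and $w\Phi_1\equiv(NF)w$. In the algebra of complete symbols, the unitary part $w(w^*w)^{-1/2}$ satisfies the same relation and has a skew-adjoint logarithm of order $-1$. Let $L$ be a skew-adjoint family with this complete symbol, vanishing at infinity. Put
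$$V=V_1e^{-L},\qquad\Phi=V^*\tau V.$$
Then $\Phi^2=1$ and $\Phi\equiv NF$, so $\Phi$ is an $N$-perturbation.

\smallskip
{\it Proof of (\ref{q1}).} The segment from $(\widetilde\sigma,\Phi)$ to $N(\sigma,F)$ is an $N$-trivialization over $J$, with class
$$\bigl(\langle\widetilde\sigma\to N\sigma\rangle,\ \langle\Phi\to NF\rangle\bigr).$$
Over $\mathcal A$, every self-adjoint pair which is a bundle involution at infinity is Fredholm. By construction, the unitary $(v,V)$ is joined to $1$ through unitaries equal to $1$ at infinity. So $(\widetilde\sigma,\Phi)$ deforms through involutions to the bundle map $\tau$. At the same time, deform $(\sigma,F)$ linearly to the bundle map obtained by restricting $\sigma$ to the zero section. The resulting segment comes from $C_0(X)$. Now (\ref{q1}) follows from Lemma \ref{coef}.

\smallskip
{\it Proof of (\ref{q2}).} Let $V'\equiv\alpha(V)\ve$, with $V'=\ve$ at infinity. From $\ve\Phi\equiv s\,\alpha(\Phi)\ve$ and $V\Phi=\tau V$ we get $V'\Phi\equiv s\tau V'$. On $NE\oplus NE$ consider the involutions
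$$\ve_1(f_1,f_2)=(\ve f_2,\ve^{-1}f_1),\qquad\ve_2(f_1,f_2)=(f_2,f_1).$$
Then $\Phi\oplus\Phi$ is admissible for $\ve_1$, and $\tau\oplus s\tau$ is admissible for $\ve_2$. The family $U=V\oplus V'$ intertwines them modulo smoothing operators. It has parity $1$, because
$$\ve_2\,\alpha(U)\,\ve_1(f_1,f_2)\equiv\ve_2(\alpha(V)\ve f_2,Vf_1)\equiv U(f_1,f_2).$$
By the local formula for $\TR$, the $\eta$ class of $\Phi\oplus\Phi$ is $2\eta(\Phi)$. That of $\tau\oplus s\tau$ is zero, and $\ind_\pm V=0$. So Lemma \ref{key} gives
\begin{align}\label{double}
2\eta(\Phi)=\ch(\ind_+V'-\ind_-V').
\end{align}

The family $V'V^*$ has symbol $g(\xi)=v(-\xi)\ve\,v(\xi)^*$. On $\Sigma$ and at infinity, $g$ splits into isomorphisms $g_\pm:\ker(\tau\mp1)\to\ker(s\tau\mp1)$. By \cite{AS}, $\ind_\pm V'=\pi_![g_\pm]$. Since $g$ is invertible on all of $\overline T$, we have $[g_+]+[g_-]=0$.

Finally, $d$ is the difference of the positive eigenbundles of $\widetilde\sigma$ and $\widetilde\sigma^\vee$, glued by the identity on $\Sigma$ and at infinity. The maps $v(\xi)$ and $v(-\xi)\ve$ identify these bundles with $\ker(\tau-1)$ and $\ker(s\tau-1)$. Hence $d=[g_+]$, and (\ref{double}) becomes (\ref{q2}).
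\end{proof}

\subsec{c). Equality of the two indices}

\begin{thm}\label{main}
For every real, complex or quaternionic admissible family $F$,
\begin{align}
\ind^a(F)=\ind^t(\sigma(F))\quad\text{in }K^0(S;\R/\Z).
\end{align}
\end{thm}

\begin{proof}
Insert (\ref{q1}) and (\ref{q2}) in (\ref{inda}), and compare with (\ref{flat}).
\end{proof}

Proposition \ref{point} gives the case of a single operator.

\begin{cor}\label{single}
Let $A$ be a quaternionic self-adjoint elliptic differential operator on a closed manifold, satisfying (\ref{parity}). Then
$$\oeta(A)\equiv\ind^t(\sigma(A))\ \ ({\rm mod}\ 2).$$
For real or complex $A$, the same formula holds mod $\Z$.
\end{cor}

\begin{cor}\label{pin}
Let $S$ be compact, and let $A$ be a family of real graded $Cl_k$-linear self-adjoint elliptic differential operators of order $m>0$, with $n+mk$ odd. Then the analytic and topological indices of $A$ agree in $KO^{-k-1}(S;\R/\Z)$. Their Bockstein is the Clifford index in $KO^{-k}(S)$.

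In particular, for twisted Dirac operators on pin$^-$ or pin$^+$ fibres of any dimension $n$, they agree in $KO^{-n-2}(S;\R/\Z)$ or $KO^{-n}(S;\R/\Z)$ respectively.
\end{cor}

\begin{proof}
Let $\Gamma$ be the grading and $J_1,\dots,J_k$ the Clifford generators, with $J_l^2=-1$. Apply Example \ref{ex2} with $q=k+1$ to the involutions $\Gamma,\Gamma J_1,\dots,\Gamma J_k$. The class of the suspended family in $KO^1(S\times\R^q)=KO^{-k}(S)$ is the Clifford index. For pin$^-$ and pin$^+$ fibres one has $m=1$, and $k=n+1$ or $k=n-1$ respectively \cite[Section 2]{F}.
\end{proof}

\section{Riemann--Roch formulas}

Theorem \ref{main} and Proposition \ref{product} make the analytic index functorial. We treat embeddings in a), where we recover Zhang's theorem, and fibre bundles in b).

\subsec{a). Embeddings}

Let $X\subset X'$ be an embedding of fibre bundles over $S$ with oriented normal bundle $\nu$ of rank $r$. Identify $\nu$ with a tubular neighbourhood, over which $T'=T\oplus\nu$. On $\Lambda=\Lambda(\nu^*)$ put $c(e)=e\wedge-i_e$ and $\widehat c(e)=e\wedge+i_e$, and let
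\begin{align}\label{thom}
\lambda(y,\zeta)=\widehat c(y)+\sqrt{-1}\,c(\zeta).
\end{align}
For an oriented orthonormal frame $e_1,\dots,e_r$, take $\ve_\Lambda=c(e_1)\cdots c(e_r)$ if $r$ is even, and $\ve_\Lambda=\widehat c(e_1)\cdots\widehat c(e_r)$ if $r$ is odd. Then (\ref{eL}) holds. The class $[\lambda]$ is the Thom class used in \cite{AS}, so $\pi'_!(z\cdot[\lambda])=\pi_!z$. Below, any representative of this class satisfying (\ref{eL}) may replace (\ref{thom}).

\begin{thm}\label{RR}
Let $F$ and $F'$ be admissible families on $X$ and $X'$. Suppose that $\sigma(F')$ is homotopic to a symbol which is invertible outside a compact subset of $T'|_\nu$, and which over $\nu$ equals $\sigma(F)\#\lambda$ up to trivial summands. Then $\ind^a(F')=\ind^a(F)$.
\end{thm}

\begin{proof}
The topological indices agree by Propositions \ref{welldef} and \ref{product}.
\end{proof}

Now let $B\subset B'$ be closed pin$^-$ manifolds whose dimensions are $2$ mod $8$, with $w_1(TB')|_B=w_1(TB)$. Let $E$ be a real bundle over $B$. Its direct image in \cite[Sections 3a), 5b)]{Z} is a real bundle $W=W_+\oplus W_-$ over $B'$, with grading $\tau_W$ and an odd self-adjoint endomorphism $V_W$ which is invertible off $B$. Write $\widetilde D$ for the quaternionic twisted Dirac operators of \cite{Z}.

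\begin{cor}[{\cite[Theorem 4.1]{Z}}]
One has
$$\oeta(\widetilde D_{B',W_+})-\oeta(\widetilde D_{B',W_-})\equiv\oeta(\widetilde D_{B,E})\ \ ({\rm mod}\ 2).$$
\end{cor}

\begin{proof}
By Corollary \ref{single}, the left side is $\ind^t(\sigma_{B'}\otimes\tau_W)$, where $\sigma_{B'}$ is the Dirac symbol. Changing the sign of $\ve$ on a direct summand does not affect $\flat$, so we may take $\ve=\tau_W$. For this choice, $\sigma_{B'}\otimes\tau_W+uV_W$, $0\le u\le1$, is a homotopy of symbols. At $u=1$ it is invertible except over $B$.

Let $F_\nu$ be the real spinor bundle of $\nu$, with grading $\tau$. Let $\tau^*$ and $\widetilde c$ be the transposes of $\tau$ and of its Clifford multiplication $c$. By \cite[(5.8), (5.33)]{Z}, near $B$ our symbol is the sum of a trivial symbol and $\sigma(\widetilde D_{B,E})\#\lambda'$, where
$$\Lambda=F_\nu\otimes F_\nu^*,\quad\Gamma=\tau\tau^*,\quad\ve_\Lambda=\tau,\quad\lambda'=\tau^*\widetilde c(y)+\sqrt{-1}\,c(\zeta)\tau^*.$$
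This is an irreducible graded Clifford module for $\nu\oplus\nu$. The kernel of the associated harmonic oscillator is the trivial even line \cite[Theorem 5.13]{Z}. So $[\lambda']$ is the Thom class, and Propositions \ref{welldef} and \ref{product} and Corollary \ref{single} finish the proof.
\end{proof}

In \cite[Section 4b)]{Z}, the mod 2 index theorem is deduced from this formula and the known $\eta$ invariants of $\R P^{8k+2}$. Thus it follows from Theorem \ref{main}, and Zhang's topological index agrees with ours wherever it is defined.

\subsec{b). Fibre bundles}

Let $S$ be closed and of even dimension, and let $A$ be as in Example \ref{ex1} with $m=1$. Let $D$ be a real self-adjoint first order elliptic differential operator on $S$ which is odd for a grading $\Gamma$. If $\F=\C$, it may be complex. Let $A\#D$ be any self-adjoint first order differential operator on $X$ with symbol $\sigma(A)\#\sigma(D)$, defined by a horizontal distribution. Let $p:S\to{\rm pt}$.

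\begin{cor}\label{total}
In $K^0({\rm pt};\R/\Z)$ one has
$$\oeta(A\#D)=p_!\bigl(\ind^a(A)\cdot[\sigma(D)]\bigr).$$
\end{cor}

\begin{proof}
Apply Proposition \ref{product} with $T''=\pi^*T^*S$ and $\ve_\Lambda=\Gamma$. Then use the functoriality $(p\pi)_!(z\cdot[\sigma(D)])=p_!(\pi_!z\cdot[\sigma(D)])$ of the Atiyah--Singer map, and apply Theorem \ref{main} to both sides.
\end{proof}

\section{Even order operators in odd dimensions}

In this section $\F=\C$, and $M$ is closed and connected of dimension $n=2k+1$. Let $\mathcal V(M)\subset\R/\Z$ be the set of values of $\oeta(A)$, where $A$ runs over the self-adjoint elliptic differential operators of positive even order on Hermitian bundles over $M$.

\begin{thm}\label{odd}
The set $\mathcal V(M)$ is a subgroup of $2^{-k}\Z/\Z$. It is zero if and only if $M$ is orientable. For $M=\R P^{2k}\times S^1$ it is all of $2^{-k}\Z/\Z$.
\end{thm}

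The first non-integral values were found by Savin and Sternin \cite{SS}, and the manifolds $\R P^{2k}\times S^1$ are taken from their work. In a) we express the index in equivariant $K$-theory, whose relevance was pointed out in \cite{SSS}. We prove the upper bounds in b) and the lower bounds in c).

\subsec{a). An equivariant form of the index}

Let $G=\Z/2$, with sign character $\ell$, act antipodally on cotangent bundles. If $G$ acts by $-1$ on $\R^{2l+1}$, then
\begin{align}\label{KG}
K_G^0(\R^{2l+1})=\Z,\qquad K_G^1(\R^{2l+1})=0,
\end{align}
and a generator restricts to $2^l(1-\ell)$ at the origin. For $l=0$ this follows from the exact sequence of the pair $([-1,1],\{\pm1\})$. The general case follows by the complex Thom isomorphism. Since restriction to the origin is injective, $O(2l+1)$ acts trivially on these groups.

For a manifold $Y$ of odd dimension, let
$$\varphi_Y:K^0_G(T^*Y;\Q/\Z)\to K^0(T^*Y;\Q/\Z)\xrightarrow{\pi_!}\Q/\Z$$
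be the index map that forgets the action. By Lemma \ref{anti}, $\varphi_Y\circ\rho=0$. So $\varphi_Y$ induces a homomorphism $\overline\varphi_Y$ on the torsion subgroup of $K^1_G(T^*Y)$. A symbol $\sigma$ on $T^*Y$ with $\ve^2=1$ is $G$-equivariant, so it has a class $x(\sigma)\in K_G^1(T^*Y)$. Let $\mathcal R$ be the kernel of the restriction $K^1_G(T^*M)\to K^1_G(M)$.

\begin{lemma}\label{equiv}
The group $\mathcal R$ is torsion. If $\sigma$ is a symbol on $T^*M$ with $\ve^2=1$, then $x(\sigma)\in\mathcal R$ and $\ind^t(\sigma)=\overline\varphi_M(x(\sigma))$. Moreover $\mathcal V(M)=\overline\varphi_M(\mathcal R)$.
\end{lemma}

\begin{proof}
With $P^*M=\Sigma/G$, we have the exact sequence
$$K^0_G(M)\to K^0(P^*M)\xrightarrow{\delta}K^1_G(T^*M)\to K^1_G(M).$$
The first map is rationally onto, since $\R P^{2k}$ is rationally acyclic. So $\mathcal R={\rm im}\,\delta$ is torsion. Up to sign, $x(\sigma)$ is the image under $\delta$ of the positive eigenbundle of $\sigma$ on a large sphere bundle. Hence it lies in $\mathcal R$.

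The proof of Lemma \ref{triv} now gives, after adding a trivial equivariant symbol, an equivariant trivialization $\sigma_t$. Then $\sigma_t^\vee=\sigma_t$, so $d(\sigma_t)=0$. Thus $\sigma^\flat$ comes from the equivariant class $\langle\sigma_t\rangle$, whose Bockstein is $x(\sigma)$. This proves the formula for $\ind^t(\sigma)$.

Every element of $\mathcal R$ is $\pm\delta[L]$, with either prescribed sign, for a subbundle $L$ of a trivial bundle over $P^*M$. The reflection in $L$ is an even Hermitian matrix function on $\Sigma$. Approximate it uniformly by an even polynomial in $\xi$, and make this homogeneous of positive degree using powers of $|\xi|^2$. The result is the principal symbol of an operator $A$ with the given class. Corollary \ref{single} gives the last assertion.
\end{proof}

\subsec{b). Upper bounds}

\begin{lemma}\label{bound}
Let $U\subset M$ be open, and suppose that its orientation bundle is induced from the canonical line bundle $\gamma$ over $\R P^{2l}$. Then $2^l\varphi_U=0$.
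\end{lemma}

\begin{proof}
Embed $U$ in $Y=\R P^{2l}\times\R^{m'}$, with first component the classifying map. Choose $m'$ so that the codimension is divisible by $4$. Then $m'$ is odd. The orientation bundle of $Y$ is $\gamma$, so the normal bundle is orientable. The Thom class (\ref{thom}) is $G$-equivariant, with $G$ acting by $\ve_\Lambda$. Hence $\varphi_U$ factors through $K^0_G(T^*Y;\Q/\Z)$.

By (\ref{KG}) and the Atiyah--Hirzebruch spectral sequence over $Y$, the order of this group divides that of
$$H_c^{\rm even}(Y;\Q/\Z)=H^{\rm odd}(\R P^{2l};\Q/\Z)=(\Z/2)^l.\qedhere$$
\end{proof}

If $M$ is orientable, take $U=M$ and $l=0$. This gives $\mathcal V(M)=0$.

In general, let $U=M\setminus\{o\}$ for a point $o\in M$. It has the homotopy type of a complex of dimension at most $2k$, so Lemma \ref{bound} applies with $l=k$. Consider the exact sequence
$$K^0_G(T^*U;\Q/\Z)\to K^0_G(T^*M;\Q/\Z)\to K^0_G(T_o^*M;\Q/\Z)=\Q/\Z.$$
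Clifford multiplication $c(\xi):\Lambda T^*M\to\Lambda T^*M\otimes\ell$ defines a class in $K^0_G(T^*M)$. Its restriction to the origin of $T_o^*M$ is $2^n(1-\ell)\neq0$. So the image of $\rho$ maps onto the last group. Every class in the middle group is therefore the sum of a class coming from $U$ and a class in the image of $\rho$. Hence $2^k\varphi_M=0$, and $\mathcal V(M)\subset2^{-k}\Z/\Z$.

\subsec{c). Lower bounds}

Let $M$ be non-orientable, so that $k\ge1$. Let $D\subset M$ be a coordinate unit disc. The image of $K^1(\mathring D)=\Z$ in $K^1(M)$ is killed by $2$, since $D$ is isotopic to its reflection.

On $T^*\mathring D$ regard (\ref{thom}) as an ungraded symbol $\lambda$, with $\ve$ a scalar multiple of $\ve_\Lambda$ such that $\ve^2=1$. The path $\lambda_t=\lambda+(1-t)\Gamma$ is a $1$-trivialization, and $\lambda_t^\vee=\lambda-(1-t)\Gamma$. So $d(\lambda_t)$ is, up to sign, the Bott class. Therefore
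\begin{align}\label{half}
\pi_!\lambda^\flat=\tfrac12.
\end{align}

We extend this symbol to $M$. Multiplying $c(\zeta)$ by a cut-off function of $y$, we may assume that $\lambda=\widehat c(y)$ near $\partial D$. Under the operators $\widehat c$, each of the two eigenspaces of $\ve$ is a sum of $2^k$ copies of an irreducible Clifford module. So in each of them, the positive eigenbundle of $\widehat c(y)$ over $\partial D$ is a sum of $2^k$ copies of one bundle. The obstruction to extending its class over $M\setminus\mathring D$ is thus $2^k$ times an element of the image of $K^1(\mathring D)$, and it vanishes.

As in Lemma \ref{triv}, after adding a trivial symbol, $\widehat c(y)$ extends over $M\setminus\mathring D$ as an involution commuting with $\ve$. We obtain a symbol $\sigma$ on $T^*M$ whose class $x(\sigma)$ comes from $K^1_G(T^*\mathring D)$. By (\ref{half}), Proposition \ref{welldef} and Lemma \ref{equiv},
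\begin{align}\label{half2}
\overline\varphi_M(x(\sigma))=\tfrac12\in\mathcal V(M).
\end{align}

Finally let $M=\R P^{2k}\times S^1$ with $k\geq1$. Let $c$ be an irreducible complex Clifford representation of $\R^{2k+1}$ on $\C^{2^k}$. For $y\in S^{2k}$, $\xi\perp y$ and $\theta\in\R$, the map
$$\sqrt{-1}\,\bigl(c(y)c(\xi)+\theta\bigr):\C^{2^k}\to\C^{2^k}\otimes\ell$$
descends to $T^*M$, is $G$-equivariant, and is invertible off the zero section. Its class $u\in K^0_G(T^*M)$ restricts to $2^k(1-\ell)$ on the zero section. By (\ref{KG}), $u$ is a generator on each fibre. So multiplication by $u$ is an isomorphism $K^*(Y)\to K^*_G(T^*Y)$ for $Y=M$ and for $Y=\mathring D$.

By Adams \cite{Ad}, $\widetilde K^0(\R P^{2k})$ is cyclic of order $2^k$, generated by $1-\gamma$. Let $z$ generate $K^1(S^1)$, and put $x'=u(1-\gamma)z$. Its restriction to $M$ is $2^k(1-\ell)(1-\gamma)z=0$, so $x'\in\mathcal R$. The image of $K^1(\mathring D)$ lies in $\widetilde K^0(\R P^{2k})\,z$ and is killed by $2$. Hence $x(\sigma)$ is an integer multiple of $2^{k-1}x'$. By (\ref{half2}), $\overline\varphi_M(x')$ has order at least $2^k$. Together with b), this proves Theorem \ref{odd}.\qed

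\end{document}
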